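\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\sfe}{{\mathbb S}^{N-1}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Translation invariant valuations on quasi-concave functions]
{A characterization of translation invariant valuations on quasi-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuous, translation invariant valuations on quasi-concave functions on $\R^N$. They are Stieltjes integrals, along level sets, of curves of valuations on convex bodies, and we identify the curves that occur. This removes rotation invariance from the theorem of Colesanti and Lombardi. We also prove analogues of McMullen's conjecture and of Alesker's irreducibility theorem, and we give explicit formulas for the valuations that are monotone or invariant under a group transitive on the sphere.
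\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a family of functions, and write $\vee$ and $\wedge$ for point-wise maximum and minimum. A map $\mu:X\to\R$ is a {\em valuation} if
$$
\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g)
$$
whenever all four functions lie in $X$. The model is the theory of valuations on the set $\K^N$ of convex bodies of $\R^N$, where union and intersection play the roles of $\vee$ and $\wedge$; see \cite[Chapter 6]{Schneider}.

The continuous, translation invariant valuations on $\K^N$ form a Banach space $\Val$. By Hadwiger's theorem, its rotation invariant elements are the linear combinations of the intrinsic volumes $V_0,\dots,V_N$. The whole space is infinite dimensional for $N\ge2$. Its structure is described by the homogeneous decomposition of McMullen \cite{McMullen} and by the irreducibility theorem of Alesker \cite{Alesker01}, which proved McMullen's conjecture that mixed volumes span a dense subspace. Recent extensions of Hadwiger's theorem weaken the continuity assumption \cite{Knoerr1} or pass to the sphere \cite{Knoerr2,WW}, while retaining rotation invariance.

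Theorems of Hadwiger type are also known for $L^p$ functions \cite{Tsang}, definable functions \cite{BGW} and convex functions \cite{CLM-H}. A survey is given in \cite{LM}.

\medskip

This paper deals with the space $\C^N$ of {\em quasi-concave} functions, that is, functions $f:\R^N\to[0,\infty)$ whose level sets
$$
L_t(f)=\{x\in\R^N: f(x)\ge t\},\qquad t>0,
$$
are convex bodies or empty. As in \cite{CL}, valuations on $\C^N$ are required to vanish at the zero function. A valuation $\mu$ is {\em continuous} if $\mu(f_i)\to\mu(f)$ for each {\em monotone} sequence $f_i$ in $\C^N$ with point-wise limit $f\in\C^N$.

Colesanti and Lombardi \cite[Theorem 1.1]{CL} proved that the continuous, rigid motion invariant valuations on $\C^N$ are the functionals
\begin{equation}\label{CL}
\mu(f)=\sum_{k=0}^N\int_{(0,\infty)}\phi_k(t)\,dS_k(f;t).
\end{equation}
Here $-S_k(f;\cdot)$ is the distributional derivative of $t\mapsto V_k(L_t(f))$. The functions $\phi_k$ are continuous on $[0,\infty)$, $\phi_0(0)=0$, and $\phi_1,\dots,\phi_N$ vanish near $0$.

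The closest work to ours is that of Colesanti, Lombardi and Parapatits \cite{CLP} (see also \cite{Lombardi}), who assumed only translation invariance. They decomposed $\mu$ into homogeneous parts, represented the part of degree $N$, and showed that even homogeneous valuations are determined by a Klain function. To our knowledge, for $N\ge2$ no characterization of the whole class has been given. Our aim is to provide one.

\medskip

Formula \eqref{CL} can be read as the integral of the curve $t\mapsto\sum_k\phi_k(t)V_k$ along the level sets of $f$. For an arbitrary curve $\Phi:[0,\infty)\to\Val$, $t\mapsto\Phi_t$, we set
\begin{equation}\label{stieltjes}
\int_0^\infty d\Phi_t(L_t(f))=\lim_{|P|\to0}\ \sum_{j\ge1}(\Phi_{t_j}-\Phi_{t_{j-1}})(L_{t_j}(f)),
\end{equation}
provided the limit exists. Here $P$ is a partition $0=t_0<t_1<\dots$ with $t_j\to\infty$, and $|P|=\sup_j(t_j-t_{j-1})$. Each sum has finitely many non-zero terms. Let $B_r$ be the closed ball of radius $r$ about the origin, and let $I_K$ be the characteristic function of $K$. We consider two conditions on $\Phi$.

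\begin{itemize}
\item[(A)] $\Phi_0=0$, and there is $\delta>0$ such that $\Phi_t$ is a multiple of $V_0$ for all $t\le\delta$.
\item[(B)] For every $H>0$, the quantity
$$
\omega_H(\rho)=\sup\Big|\sum_{j=1}^m\big[(\Phi_{t_j}-\Phi_{t_{j-1}})(\rho K_j)-(\Phi_{t_j}-\Phi_{t_{j-1}})(K_j)\big]\Big|
$$
tends to $0$ as $\rho\to\id$ in $\SO(N)$. The supremum is over all $m$, all $0=t_0<\dots<t_m\le H$, and all convex bodies $B_1\supset K_1\supset\dots\supset K_m$.
\end{itemize}

\begin{thm}\label{main}
A map $\mu:\C^N\to\R$ is a continuous and translation invariant valuation if and only if there is a continuous curve $\Phi:[0,\infty)\to\Val$, satisfying {\rm(A)} and {\rm(B)}, such that
\begin{equation}\label{representation}
\mu(f)=\int_0^\infty d\Phi_t(L_t(f))\qquad\forall\,f\in\C^N.
\end{equation}
For every such curve the integral exists for all $f\in\C^N$. The curve is unique, and is given by $\Phi_t(K)=\mu(tI_K)$.
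\end{thm}

If $\mu$ is rotation invariant, then $\omega_H\equiv0$ and $\Phi_t=\sum_k\phi_k(t)V_k$ by Hadwiger's theorem, so we recover \eqref{CL}. In general, (B) cannot be omitted, as Theorem \ref{groups} will show. We do not claim a description of (B) in terms of classical function spaces.

The necessity of (B) rests on the next result, according to which monotonicity of the sequences plays no role in the definition of continuity.

\begin{thm}\label{continuity}
Let $\mu$ be a continuous and translation invariant valuation on $\C^N$, and let $f_i,f\in\C^N$. If $L_t(f_i)\to L_t(f)$ in the Hausdorff metric for a dense set of levels $t>0$, then $\mu(f_i)\to\mu(f)$.
\end{thm}

Our third result carries the two theorems of \cite{Alesker01} over to $\C^N$. For $\delta,R,H>0$ put
\begin{gather*}
\C(R,H)=\{f\in\C^N: f\le HI_{B_R}\},\\
\C_\delta(R,H)=\{f\in\C^N: f\le H,\ L_\delta(f)\subset B_R\}.
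\end{gather*}
Let $\V_k^\pm$ be the space of continuous, translation invariant valuations on $\C^N$ whose curve consists of $k$-homogeneous even (respectively, odd) valuations. Integrals of mixed volumes of level sets, which appear below, go back to \cite{BCF,MR}.

\begin{thm}\label{density}
{\rm(i)} A map $\mu:\C^N\to\R$ is a continuous and translation invariant valuation if and only if, for some $\delta>0$, it is the limit, uniformly on every $\C_\delta(R,H)$, of a sequence of finite sums of functionals
\begin{equation}\label{mixed}
f\mapsto\int_0^\infty V(L_t(f)[k],A_{k+1},\dots,A_N)\,\psi(t)\,dt,
\end{equation}
where $0\le k\le N$, $A_j\in\K^N$ and $\psi\in C_c((0,\infty))$.

{\rm(ii)} Let $W\ne\{0\}$ be a linear subspace of $\V_k^\pm$. Suppose that $W$ is invariant under the substitutions $f\mapsto\theta\circ f\circ A$, where $A\in\GL(N)$ and $\theta$ is an increasing homeomorphism of $[0,\infty)$. Then $W$ is dense in $\V_k^\pm$ for the topology of uniform convergence on the sets $\C(R,H)$.
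\end{thm}

We can also say exactly for which groups of orthogonal maps the theorem of Colesanti and Lombardi keeps its form. Let $\Val^G$ be the space of $G$-invariant elements of $\Val$. For an increasing $\Psi\in\Val$, let $S_\Psi(f;\cdot)$ be the measure on $(0,\infty)$ with $S_\Psi(f;[t,\infty))=\Psi(L_t(f))$.

\begin{thm}\label{groups}
Let $N\ge2$ and let $G$ be a closed subgroup of ${\rm O}(N)$.

{\rm(i)} If $G$ is transitive on $\sfe$, then $\Val^G$ has a basis $\Psi_0=V_0,\Psi_1,\dots,\Psi_m$ of increasing valuations. The continuous, translation and $G$-invariant valuations on $\C^N$ are precisely
$$
\mu(f)=\sum_{j=0}^m\int_{(0,\infty)}\phi_j(t)\,dS_{\Psi_j}(f;t),
$$
where $\phi_j\in C([0,\infty))$, $\phi_0(0)=0$, and $\phi_1,\dots,\phi_m$ vanish near $0$. Thus every continuous curve in $\Val^G$ satisfying {\rm(A)} also satisfies {\rm(B)}.

{\rm(ii)} If $G$ is not transitive, then some Lipschitz curve in $\Val^G$ satisfies {\rm(A)} and violates {\rm(B)}.
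\end{thm}

Finally, for monotone valuations there is an explicit formula with no rotational symmetry at all. It extends \cite[Theorem 1.3]{CL}.

\begin{thm}\label{monotone}
A map $\mu:\C^N\to\R$ is a continuous, translation invariant and increasing valuation if and only if
$$
\mu(f)=\int_{(0,\infty)}\Psi_t(L_t(f))\,d\nu(t)\qquad\forall\,f\in\C^N,
$$
where $\nu$ is a non-atomic Radon measure on $[0,\infty)$ and $t\mapsto\Psi_t\in\Val$ is a Borel map such that each $\Psi_t$ is increasing, $\Psi_t(B_1)=1$, and $\Psi_t=V_0$ for small $t$.
\end{thm}

Sections \ref{sec2} and \ref{sec3} collect the facts we need on convex bodies and on quasi-concave functions. In Section \ref{sec4} we study the curve attached to a valuation, and in Section \ref{sec5} we construct valuations by integration. Theorem \ref{continuity} is proved in Section \ref{sec6} and Theorem \ref{main} in Section \ref{sec7}. The last three sections treat Theorems \ref{density}, \ref{groups} and \ref{monotone}.

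\section{Notations and preliminaries}\label{sec2}

Throughout, $C_R$ is a constant depending only on $N$ and $R$. We often use that the polynomials of degree at most $N$ form a finite dimensional space. For such polynomials, point-wise convergence on an infinite set implies locally uniform convergence on $\R$. Moreover, a bound on one interval yields bounds for the polynomial and its derivative on any other bounded interval.

\subsection{Convex bodies}

The elements of $\K^N$ are the non-empty compact convex sets, and $\K^N_\circ=\K^N\cup\{\varnothing\}$. The Hausdorff distance $d$ is extended by $d(\varnothing,\varnothing)=0$ and $d(K,\varnothing)=\infty$ for $K\ne\varnothing$. We agree that $\varnothing+K=\varnothing$ and that valuations vanish at $\varnothing$. The word {\em increasing} refers to inclusion in $\K^N_\circ$, so increasing valuations are non-negative.

By Blaschke's theorem, $\{K\in\K^N_\circ:K\subset B_R\}$ is compact. A decreasing sequence in $\K^N_\circ$ converges to its intersection, and a bounded increasing one converges to the closure of its union. Furthermore,
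\begin{equation}\label{sandwich}
K'\subset K\subset K''\quad\Rightarrow\quad d(K,L)\le\max\{d(K',L),d(K'',L)\}.
\end{equation}

\subsection{Valuations on convex bodies}

The norm on $\Val$ is $\|\Psi\|=\sup_{K\subset B_1}|\Psi(K)|$. We write $\Val_k^\pm$ for the subspace of $k$-homogeneous even or odd valuations. By a {\em mixed volume} we mean a valuation $K\mapsto V(K[k],A_{k+1},\dots,A_N)$. It belongs to $\Val$ and is increasing. We rely on three published theorems.

\begin{thm}[{McMullen \cite{McMullen}; see \cite[Section 6.3]{Schneider}}]\label{McM}
{\rm(i)} Let $\Psi$ be a real, translation invariant valuation on polytopes, and let $Q,Q'$ be polytopes. For rational $s\ge0$, $\Psi(Q+sQ')$ is given by a polynomial in $s$ of degree at most $N$.

{\rm(ii)} $\Val=\bigoplus_{k=0}^N(\Val_k^+\oplus\Val_k^-)$, and the $0$-homogeneous elements are the multiples of $V_0$.
\end{thm}

Part (ii) gives $|\Psi(K)|\le C_R\|\Psi\|$ for $\Psi\in\Val$ and $K\subset B_R$.

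\begin{thm}[Alesker \cite{Alesker01,Alesker00}]\label{Al}
{\rm(i)} The only closed $\GL(N)$-invariant subspaces of $\Val_k^\pm$ are $\{0\}$ and $\Val_k^\pm$. Mixed volumes span a dense subspace of $\Val$.

{\rm(ii)} If a closed subgroup $G\subset{\rm O}(N)$ is transitive on $\sfe$, then $\dim\Val^G<\infty$.
\end{thm}

\begin{thm}[{Alesker, Bernig and Schuster \cite[Theorem 1]{ABS}}]\label{ABS}
Let $N\ge3$. Each irreducible representation of $\SO(N)$ occurs at most once in the space of complex valued, $k$-homogeneous, continuous and translation invariant valuations.
\end{thm}

The following averaging procedure is standard in representation theory. Let $d\rho$ be the Haar probability measure of $\SO(N)$. Put $\eta_n(\rho)=c_n(N+{\rm tr}\,\rho)^n\ge0$, where $c_n$ is chosen so that $\int\eta_n\,d\rho=1$. The trace attains its maximum only at the identity, so the measures $\eta_n\,d\rho$ concentrate there as $n\to\infty$. Define $T_n:\Val\to\Val$ by
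$$
T_n\Psi(K)=\int_{\SO(N)}\Psi(\rho K)\,\eta_n(\rho)\,d\rho .
$$
Then $\|T_n\|\le1$ and $T_nV_0=V_0$.

\begin{lemma}\label{finite rank}
The range of $T_n$ has a finite basis consisting of increasing valuations, one of which is $V_0$.
\end{lemma}

\begin{proof}
We first show that $T_n$ has finite rank. Since $\eta_n$ is a polynomial in the entries of $\rho$, its translates span a finite dimensional representation $E$ of $\SO(N)$. For each $\Psi$, the rotated copies of $T_n\Psi$ span an equivariant image of $E$. After complexifying, $T_n\Psi$ therefore lies in the sum of the isotypic components of the finitely many irreducible representations contained in $E$. For $N\ge3$ this sum is finite dimensional by Theorems \ref{McM} and \ref{ABS}.

For $N\le2$ it suffices, by density, to look at mixed volumes. If $N=1$, they span a space of dimension two. If $N=2$, they are multiples of $V_0$ or $V_2$, or they have the form $V(\cdot,A)$. The last valuation depends linearly on the support function of $A$, and $T_n$ replaces that function by a trigonometric polynomial of degree at most $n$.

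As $T_n$ is bounded and has finite rank, its range is spanned by the images of mixed volumes. These images are increasing because $\eta_n\ge0$, and $V_0$ is among them.
\end{proof}

\section{Quasi-concave functions}\label{sec3}

\subsection{Convergence of level sets}

Each $f\in\C^N$ has a maximum $M(f)$; see \cite[Section 3]{CL}. Its level sets $K_t=L_t(f)$ satisfy $K_t=\bigcap_{s<t}K_s$ and are empty for large $t$. Conversely, every family $(K_t)_{t>0}$ in $\K^N_\circ$ with these two properties is the family of level sets of a unique $f\in\C^N$.

The map $t\mapsto L_t(f)$ is left-continuous and has a right limit at each $t>0$. We call $t$ a {\em regular level} of $f$ if this map is continuous at $t$. All but countably many levels are regular, because $V_0+V_1$ is continuous and strictly increasing on $\K^N_\circ$.

\begin{defn}
A sequence $f_i$ in $\C^N$ converges to $f\in\C^N$ {\em in level sets} if $L_t(f_i)\to L_t(f)$ for a dense set of $t>0$. A functional on $\C^N$ is {\em level continuous} if it is continuous along all such sequences.
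\end{defn}

Convergence of level sets is a familiar tool for valuations on convex functions; see for instance \cite{CLM}.

\begin{lemma}\label{levels}
Suppose that $f_i\to f$ in level sets.
\begin{itemize}
\item[(a)] If $t$ is a regular level of $f$ and $t_i\to t$, then $L_{t_i}(f_i)\to L_t(f)$.
\item[(b)] If $g_i\in\C^N$ and $\|g_i-f_i\|_\infty\to0$, then $g_i\to f$ in level sets.
\item[(c)] $M(f_i)\to M(f)$. For each $\delta>0$, there are $R,H$ such that $f$ and all the $f_i$ lie in $\C_\delta(R,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ be regular and $\epsilon>0$. Choose levels $a<t<b$ at which convergence holds and such that $L_a(f)$ and $L_b(f)$ are within $\epsilon$ of $L_t(f)$. For large $i$, both $L_{t_i}(f_i)$ and $L_t(g_i)$ lie between $L_b(f_i)$ and $L_a(f_i)$. So (a) and (b) follow from \eqref{sandwich}.

The set $L_t(f_i)$ is eventually non-empty if $t<M(f)$, and eventually empty if $t>M(f)$. Hence $M(f_i)\to M(f)$. Convergence at one level below $\delta$ bounds the sets $L_\delta(f_i)$.
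\end{proof}

\begin{lemma}\label{monotone sequences}
A monotone sequence in $\C^N$ with point-wise limit $f\in\C^N$ converges to $f$ in level sets. In particular, level continuous valuations are continuous.
\end{lemma}

\begin{proof}
We recall the argument of \cite[Section 3.3]{CL}. If $f_i\searrow f$, then $\bigcap_iL_t(f_i)=L_t(f)$ for all $t$. If $f_i\nearrow f$, then
$$
\bigcup_{s>t}L_s(f)\subset\bigcup_iL_t(f_i)\subset L_t(f),
$$
and for regular $t$ the first set is dense in the last.
\end{proof}

\begin{lemma}\label{compact}
Every sequence in $\C(R,H)$ has a subsequence converging in level sets to an element of $\C(R,H)$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $L_q(f_i)\to A_q$ for all rational $q>0$. The sets $K_t=\bigcap_{q<t}A_q$ are the level sets of some $f\in\C(R,H)$, and $K_s\subset A_q\subset K_q$ for $s>q$. Thus, if $t$ is a regular level of $f$, then $A_q\to K_t$ as $q\to t$. Since $L_{q'}(f_i)\subset L_t(f_i)\subset L_q(f_i)$ for $q<t<q'$, \eqref{sandwich} gives $L_t(f_i)\to K_t$.
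\end{proof}

\subsection{Simple functions}

A function in $\C^N$ is {\em simple} if it takes finitely many values. For $f\in\C^N$ and a partition $P=(t_j)$, define the simple function $f_P$ by
$$
L_t(f_P)=L_{t_j}(f)\qquad\mbox{for }t_{j-1}<t\le t_j.
$$
Then $f-|P|\le f_P\le f$. Along the dyadic partitions $P_n=(j\delta2^{-n})_{j\ge0}$, for any fixed $\delta>0$, we have $f_{P_n}\nearrow f$.

Let $(\Phi_t)_{t\ge0}$ be a family of valuations on $\K^N$. If $f$ is simple and its values are among $0=t_0<\dots<t_m$, we put
$$
\Phi[f]=\sum_{j=1}^m(\Phi_{t_j}-\Phi_{t_{j-1}})(L_{t_j}(f)).
$$
Inserting further points does not change this number. Note that the sum in \eqref{stieltjes} is $\Phi[f_P]$.

Given $\delta>0$, the {\em truncation} of $f\in\C^N$ at level $\delta$ is $f^\flat=f\,I_{L_\delta(f)}$. Its level sets are $L_t(f^\flat)=L_{\max\{t,\delta\}}(f)$. Inserting $\delta$ among the points $t_j$, we see that
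\begin{equation}\label{flat}
\Phi[f]=\Phi[f^\flat]\quad\mbox{for simple $f$, if $\Phi_t=0$ for all $t\le\delta$.}
\end{equation}

\section{Valuations on $\C^N$}\label{sec4}

In this section $\mu$ is a continuous and translation invariant valuation on $\C^N$. Its {\em curve} is the family
$$
\Phi_t(K)=\mu(tI_K),\qquad t\ge0,\ K\in\K^N.
$$
Each $\Phi_t$ is a translation invariant valuation on $\K^N$, continuous along decreasing sequences. Also, $\Phi_0=0$, and $t\mapsto\Phi_t(K)$ is continuous for every $K$. These observations and the next lemma come from \cite{CL,CLP}.

\begin{lemma}\label{simple}
If $f$ is simple, then $\mu(f)=\Phi[f]$. Hence $\mu$ is determined by its curve.
\end{lemma}

\begin{proof}
Let the values of $f$ be among $0=t_0<\dots<t_m$, and put $K_j=L_{t_j}(f)$ and $f_j=\min\{f,t_j\}$. Then $f_{j-1}\vee t_jI_{K_j}=f_j$ and $f_{j-1}\wedge t_jI_{K_j}=t_{j-1}I_{K_j}$. Therefore
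$$
\mu(f_j)-\mu(f_{j-1})=(\Phi_{t_j}-\Phi_{t_{j-1}})(K_j),
$$
and we sum over $j$. For arbitrary $f$ we have $\mu(f)=\lim_n\mu(f_{P_n})$.
\end{proof}

\subsection{Uniform perturbations of the level sets}

For $f,g\in\C^N$ let
$$
D(f,g)=\sup_{t>0}d(L_t(f),L_t(g))\in[0,\infty].
$$
The next proof combines two known devices. One is the use of polynomiality by which McMullen \cite{McMullen} showed that monotone valuations are continuous. The other is the interlacing of parallel bodies to produce a decreasing sequence, as in \cite{CLP}.

\begin{lemma}\label{horizontal}
For every $f\in\C^N$ and $\epsilon>0$ there is $r>0$ such that $|\mu(g)-\mu(f)|\le\epsilon$ for all simple $g$ with $D(f,g)\le r$. In particular, $\Phi_t\in\Val$ for every $t$.
\end{lemma}

\begin{proof}
We first check that $s\mapsto\Phi_t(K+B_s)$ is a polynomial of degree at most $N$ on $[0,\infty)$. Take polytopes $Q_i\searrow K$ and $Q_i'\searrow B_1$. For rational $s\ge0$ we have $\Phi_t(Q_i+sQ_i')\to\Phi_t(K+B_s)$, so Theorem \ref{McM}(i) gives the claim for rational $s$. Approximation of $s$ from above gives it in general.

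For $g\in\C^N$ and $s\ge0$, define $g^s\in\C^N$ by $L_t(g^s)=L_t(g)+B_s$. If $g$ is simple, Lemma \ref{simple} now shows that $s\mapsto\mu(g^s)$ is a polynomial of degree at most $N$.

Suppose the first assertion is false. Then there are simple functions $g_i$ with $D(f,g_i)\le r_i=3^{-i}$ and $|\mu(g_i)-\mu(f)|>\epsilon$. For each $s\ge0$,
$$
f^{s+r_i}\le g_i^{s+2r_i}\le f^{s+3r_i}=f^{s+r_{i-1}}.
$$
So the sequence $g_i^{s+2r_i}$ decreases point-wise to $f^s$. Let $p_i$ be the polynomial with $p_i(s)=\mu(g_i^s)$ for $s\ge0$, and let $q_i(s)=p_i(s+2r_i)$. By continuity of $\mu$, $q_i(s)\to\mu(f^s)$ for all $s\ge0$. Hence $q_i$ converges locally uniformly on $\R$ to a polynomial $q$ with $q(0)=\mu(f)$. It follows that $\mu(g_i)=q_i(-2r_i)\to\mu(f)$, a contradiction.

The second assertion is the case $f=tI_K$, $g=tI_L$.
\end{proof}

\subsection{Short intervals of levels}

For $0\le a<b$ let
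$$
v_R(a,b)=\sup\Big|\sum_{j=1}^m(\Phi_{t_j}-\Phi_{t_{j-1}})(K_j)\Big|\in[0,\infty],
$$
where the supremum is over all $a=t_0<\dots<t_m=b$ and all chains $B_R\supset K_1\supset\dots\supset K_m$ in $\K^N_\circ$.

\begin{lemma}\label{vertical}
For $t\ge0$ we have $v_R(t,b)\to0$ as $b\searrow t$. For $t>0$ we have $v_R(a,t)\to0$ as $a\nearrow t$. In particular, $\Phi:[0,\infty)\to\Val$ is continuous.
\end{lemma}

\begin{proof}
Assume that $v_R(t,b)>c>0$ for values of $b$ arbitrarily close to $t$. Consider a sum over $[t,b]$ with modulus greater than $c$. Since $s\mapsto\Phi_s(K_1)$ is continuous, we may move its initial point slightly to the right of $t$ and keep this inequality. Inductively, we obtain intervals $[a_i,b_i]$ with $t<b_{i+1}<a_i<b_i$ and $b_i\to t$, and sums $\Sigma_i$ over $[a_i,b_i]$ with $|\Sigma_i|>c$.

Define a simple function $f_i$ as follows. Its level sets are $B_R$ on $(0,a_i]$ and are empty above $b_i$. On the subintervals $(t_{j-1},t_j]$ of $(a_i,b_i]$ they are the sets $K_j$ of the sum $\Sigma_i$. Then
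$$
a_iI_{B_R}\le f_i\le b_iI_{B_R},
$$
and so $f_i\searrow tI_{B_R}$. By Lemma \ref{simple},
$$
\Sigma_i=\mu(f_i)-\Phi_{a_i}(B_R)\to\Phi_t(B_R)-\Phi_t(B_R)=0,
$$
a contradiction.

For the second limit we move the final point of each sum slightly to the left of $t$. This gives intervals with $a_i<b_i<a_{i+1}<t$ and $a_i\to t$. The same construction yields $f_i\nearrow tI_{B_R}$, and the same contradiction follows. Finally, $\|\Phi_b-\Phi_a\|\le v_1(a,b)$.
\end{proof}

\subsection{Levels near zero}

\begin{lemma}\label{zero}
The curve $\Phi$ satisfies {\rm(A)}.
\end{lemma}

\begin{proof}
Suppose that $\Psi\in\Val$ is not a multiple of $V_0$. Its homogeneous component of highest degree has positive degree. By continuity and translation invariance, this component is non-zero at some body $A$ containing the origin in its interior. So $|\Psi(\lambda A)|\to\infty$ as $\lambda\to\infty$, and $\Psi$ is unbounded on the bodies that contain any given body.

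If (A) fails, there are levels $t_1>t_2>\dots$ tending to $0$ such that no $\Phi_{t_j}$ is a multiple of $V_0$. We can then choose convex bodies $K_1\subset K_2\subset\dots$ with
$$
|\Phi_{t_j}(K_j)-\Phi_{t_j}(K_{j-1})|\ge1\qquad(j\ge2).
$$
The functions $f_j=t_1I_{K_1}\vee\dots\vee t_jI_{K_j}$ increase to the function $f\in\C^N$ with $L_t(f)=K_j$ for $t_{j+1}<t\le t_j$. As $f_{j-1}\wedge t_jI_{K_j}=t_jI_{K_{j-1}}$, the valuation property gives $|\mu(f_j)-\mu(f_{j-1})|\ge1$. This contradicts $\mu(f_j)\to\mu(f)$.
\end{proof}

\section{Integral valuations}\label{sec5}

The two constructions below extend those of \cite[Section 5]{CL}.

\begin{proposition}\label{integral 1}
Let $\nu$ be a non-atomic Radon measure on $[0,\infty)$. Let $t\mapsto\Psi_t\in\Val$ be Borel and bounded on bounded intervals, and suppose that $\Psi_t$ is a multiple of $V_0$ for $t\le\delta$, for some $\delta>0$. Then
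$$
f\mapsto\int_{(0,\infty)}\Psi_t(L_t(f))\,d\nu(t)
$$
is a level continuous, translation invariant valuation. Its curve is $\Phi_t(K)=\int_0^t\Psi_s(K)\,d\nu(s)$.
\end{proposition}

\begin{proof}
The integrand is Borel, because $(\Psi,K)\mapsto\Psi(K)$ is continuous and $t\mapsto L_t(f)$ is left-continuous. For $f\in\C_\delta(R,H)$ it vanishes when $t>H$ and is bounded by $C_R\sup_{t\le H}\|\Psi_t\|$. The valuation property follows from
\begin{equation}\label{lattice}
L_t(f\vee g)=L_t(f)\cup L_t(g),\qquad L_t(f\wedge g)=L_t(f)\cap L_t(g).
\end{equation}
If $f_i\to f$ in level sets, the integrands converge at every regular level of $f$, hence $\nu$-almost everywhere. Lemma \ref{levels}(c) allows us to apply dominated convergence. The remaining assertions are immediate.
\end{proof}

\begin{proposition}\label{integral 2}
Let $\Psi\in\Val$ be increasing, and let $\phi\in C([0,\infty))$ with $\phi(0)=0$. Unless $\Psi=V_0$, assume that $\phi$ vanishes on some interval $[0,\delta]$ with $\delta>0$. Then
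$$
f\mapsto\int_{(0,\infty)}\phi(t)\,dS_\Psi(f;t)
$$
is a level continuous, translation invariant valuation with curve $\phi(t)\Psi$. Given $\delta$, $R$ and $H$, it can be approximated uniformly on $\C_\delta(R,H)$ by functionals $\int\psi(t)\Psi(L_t(f))\,dt$ with $\psi\in C_c((0,\infty))$. If $\Psi\ne V_0$, we can take $\psi=0$ on $[0,\delta]$.
\end{proposition}

\begin{proof}
The function $t\mapsto\Psi(L_t(f))$ is decreasing, left-continuous and eventually zero, so $S_\Psi(f;\cdot)$ is well defined. By \eqref{lattice}, $f\mapsto S_\Psi(f;\cdot)$ is a translation invariant valuation. The measure $S_\Psi(tI_K;\cdot)$ is a mass $\Psi(K)$ at the point $t$, which identifies the curve.

Choose $\tilde\phi\in C^1([0,\infty))$ vanishing near $0$, with compactly supported derivative, and such that $|\phi-\tilde\phi|\le\epsilon$ on $[0,H]$. If $\Psi\ne V_0$, choose it to vanish on $[0,\delta]$. By Fubini's theorem,
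$$
\int\tilde\phi(t)\,dS_\Psi(f;t)=\int_0^\infty\tilde\phi'(t)\Psi(L_t(f))\,dt.
$$
For $f\in\C_\delta(R,H)$ this differs from $\int\phi\,dS_\Psi(f;\cdot)$ by at most $\epsilon\Psi(B_R)$. That proves the approximation statement. Level continuity follows from it, from Proposition \ref{integral 1} and from Lemma \ref{levels}(c).
\end{proof}

\section{Proof of Theorem \ref{continuity}}\label{sec6}

Let $\Phi$ be the curve of $\mu$, and let $f_i\to f$ in level sets.

\medskip
\noindent{\bf Step 1.} {\em The $f_i$ are simple and lie in one class $\C(R,H)$.} Then $f\in\C(R,H)$ too. Fix $\epsilon>0$, and let $r$ be the number given by Lemma \ref{horizontal} for $f$ and $\epsilon$.

On $(0,H]$ the map $t\mapsto L_t(f)$ is left-continuous. It has right limits at all points, including $0$, because the level sets stay in $B_R$. By compactness of $[0,H]$, there are $0=\tau_0<\dots<\tau_n=H$ such that
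\begin{equation}\label{oscillation}
d(L_s(f),L_t(f))\le r/2\qquad\mbox{for }s,t\in(\tau_{k-1},\tau_k],\quad k=1,\dots,n.
\end{equation}
By Lemma \ref{vertical}, we can choose regular levels $a_k,b_k$ of $f$ with $\tau_{k-1}<a_k<b_k<\tau_k$ and
\begin{equation}\label{small}
\sum_{k=1}^n\big(v_R(\tau_{k-1},a_k)+v_R(b_k,\tau_k)\big)\le\epsilon .
\end{equation}

For $t\in(\tau_{k-1},\tau_k]$, let $\pi(t)$ be the point of $[a_k,b_k]$ nearest to $t$. The function $\pi$ is non-decreasing and left-continuous on $(0,H]$. Hence there is a simple function $g_i\in\C(R,H)$ with
$$
L_t(g_i)=L_{\pi(t)}(f_i),\qquad 0<t\le H.
$$
Compute $\Phi[f_i]$ and $\Phi[g_i]$ using a common partition that contains all the points $\tau_k,a_k,b_k$. The terms coming from the intervals $(a_k,b_k]$ coincide. By \eqref{small}, the other terms contribute at most $\epsilon$, in modulus, to each of the two sums. Lemma \ref{simple} gives
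$$
|\mu(f_i)-\mu(g_i)|\le2\epsilon .
$$

For $t\in(\tau_{k-1},\tau_k]$ we have $L_{b_k}(f_i)\subset L_t(g_i)\subset L_{a_k}(f_i)$. The outer sets converge to $L_{b_k}(f)$ and $L_{a_k}(f)$, and there are only finitely many $k$. By \eqref{oscillation} and \eqref{sandwich}, $D(f,g_i)\le r$ for all large $i$. For these $i$ we have $|\mu(g_i)-\mu(f)|\le\epsilon$, and hence $|\mu(f_i)-\mu(f)|\le3\epsilon$.

\medskip
\noindent{\bf Step 2.} {\em The $f_i$ lie in one class $\C(R,H)$.} By continuity of $\mu$, a sufficiently fine dyadic approximation $g_i$ of $f_i$ satisfies $\|g_i-f_i\|_\infty\le1/i$ and $|\mu(g_i)-\mu(f_i)|\le1/i$. The $g_i$ are simple, belong to $\C(R,H)$, and converge to $f$ in level sets by Lemma \ref{levels}(b). So Step 1 gives $\mu(f_i)\to\mu(f)$.

\medskip
\noindent{\bf Step 3.} {\em The general case.} Let $\phi_0(t)=\Phi_t(\{0\})$. By Proposition \ref{integral 2}, there is a level continuous, translation invariant valuation with curve $\phi_0(t)V_0$. After subtracting it from $\mu$, we may assume by Lemma \ref{zero} that $\Phi_t=0$ for $t\le\delta$. Decreasing $\delta$, we may also assume that $\delta$ is a regular level of $f$.

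Let $g\in\C^N$ and $P_n=(j\delta2^{-n})_{j\ge0}$. Then $L_\delta(g_{P_n})=L_\delta(g)$, so $g_{P_n}\nearrow g$ and $(g_{P_n})^\flat\nearrow g^\flat$. From \eqref{flat} and Lemma \ref{simple} we obtain $\mu(g)=\mu(g^\flat)$.

Since $\delta$ is regular, $f_i^\flat\to f^\flat$ in level sets. By Lemma \ref{levels}(c), these functions lie in one class $\C(R,H)$. Step 2 yields
$$
\mu(f_i)=\mu(f_i^\flat)\to\mu(f^\flat)=\mu(f).\eqno\square
$$

\section{Proof of Theorem \ref{main}}\label{sec7}

For $\rho\in\SO(N)$ write $\rho f=f\circ\rho^{-1}$, so that $L_t(\rho f)=\rho L_t(f)$. Then
$$
\omega_H(\rho)=\sup\big\{|\Phi[\rho f]-\Phi[f]|: f\in\C(1,H)\mbox{ simple}\big\}.
$$

\subsection{Necessity}\label{necessity}

Let $\mu$ be a continuous, translation invariant valuation with curve $\Phi$. By Lemmas \ref{horizontal}, \ref{vertical} and \ref{zero}, $\Phi$ is a continuous curve in $\Val$ satisfying (A).

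Let $f\in\C^N$. As $|P|\to0$, $f_P\to f$ uniformly, and hence in level sets. By Lemma \ref{simple} and Theorem \ref{continuity},
$$
\Phi[f_P]=\mu(f_P)\to\mu(f).
$$
So the integral exists and \eqref{representation} holds.

If (B) fails, there are $H,c>0$, rotations $\rho_i\to\id$ and functions $f_i\in\C(1,H)$ with $|\mu(\rho_if_i)-\mu(f_i)|\ge c$. By Lemma \ref{compact}, we may assume that $f_i\to f$ in level sets. Since $d(\rho_iK,K)\le\|\rho_i-\id\|$ for $K\subset B_1$, also $\rho_if_i\to f$ in level sets. This contradicts Theorem \ref{continuity}.

Finally, for any continuous curve with $\Phi_0=0$, the sums in \eqref{stieltjes} for $f=tI_K$ telescope and converge to $\Phi_t(K)$. This proves uniqueness.

\subsection{Sufficiency}\label{sufficiency}

Let $\Phi$ be a continuous curve satisfying (A) and (B), and let $\delta$ be as in (A).

\medskip
\noindent{\bf Step 1.} {\em Approximating valuations.} Fix $n$, and let $\Psi_0=V_0,\Psi_1,\dots,\Psi_m$ be the basis of Lemma \ref{finite rank}. Write
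$$
T_n\Phi_t=\sum_{j=0}^m\phi_j(t)\Psi_j .
$$
The coefficients $\phi_j$ are continuous and vanish at $0$. For $t\le\delta$ we have $T_n\Phi_t=\Phi_t$, so $\phi_1,\dots,\phi_m$ vanish on $[0,\delta]$. By Proposition \ref{integral 2},
\begin{equation}\label{mu n}
\mu_n(f)=\sum_{j=0}^m\int_{(0,\infty)}\phi_j(t)\,dS_{\Psi_j}(f;t)
\end{equation}
is a level continuous, translation invariant valuation with curve $T_n\Phi$. Put $E^n_t=T_n\Phi_t-\Phi_t$. For simple $f$, Lemma \ref{simple} gives
\begin{equation}\label{error}
\mu_n(f)-\Phi[f]=E^n[f]=\int_{\SO(N)}\big(\Phi[\rho f]-\Phi[f]\big)\,\eta_n(\rho)\,d\rho .
\end{equation}

\noindent{\bf Step 2.} {\em The error tends to zero.} The class $\C(1,H)$ is rotation invariant, so $\omega_H(\rho\rho')\le\omega_H(\rho)+\omega_H(\rho')$. By (B), $\omega_H\le1$ on a neighborhood $U$ of the identity. As $\SO(N)$ is compact and connected, there is $p$ such that every rotation is a product of $p$ elements of $U$. Hence $\omega_H$ is bounded. Since the measures $\eta_n\,d\rho$ concentrate at the identity, (B) and \eqref{error} imply
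$$
\epsilon_n(H):=\sup\big\{|E^n[f]|: f\in\C(1,H)\mbox{ simple}\big\}\to0 .
$$

Now let $f\in\C(R,H)$ be simple. By Theorem \ref{McM}(ii), $\lambda\mapsto E^n[f(\cdot/\lambda)]$ is a polynomial of degree at most $N$ on $(0,\infty)$. Its modulus is at most $\epsilon_n(H)$ on $(0,1/R]$. Therefore $|E^n[f]|\le C_R\,\epsilon_n(H)$.

The curve $E^n$ vanishes on $[0,\delta]$, and $f^\flat\in\C(R,H)$ whenever $f\in\C_\delta(R,H)$. By \eqref{flat} we conclude that
\begin{equation}\label{estimate}
|\mu_n(f)-\Phi[f]|\le C_R\,\epsilon_n(H)\qquad\mbox{for all simple }f\in\C_\delta(R,H).
\end{equation}

\noindent{\bf Step 3.} {\em Passage to the limit.} If $f\in\C_\delta(R,H)$, then each $f_P$ lies in the same class. By \eqref{estimate} and level continuity,
$$
|\mu_n(f)-\mu_{n'}(f)|\le C_R\big(\epsilon_n(H)+\epsilon_{n'}(H)\big).
$$
These classes cover $\C^N$. So $\mu_n$ converges to a map $\mu:\C^N\to\R$, uniformly on every $\C_\delta(R,H)$. The limit is a translation invariant valuation, and it is level continuous by Lemma \ref{levels}(c). In particular, it is continuous.

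By \eqref{estimate}, $\mu(f)=\Phi[f]$ for simple $f$. Hence, for every $f\in\C^N$, we have $\Phi[f_P]=\mu(f_P)\to\mu(f)$ as $|P|\to0$. Thus the integral in \eqref{representation} exists and equals $\mu(f)$. \hfill$\square$

\section{Approximation by mixed volumes}\label{sec8}

For $\psi\in C_c((0,\infty))$ and $\Psi\in\Val$ we write
$$
J_{\psi,\Psi}(f)=\int_0^\infty\psi(t)\Psi(L_t(f))\,dt .
$$
By Proposition \ref{integral 1}, this is a level continuous, translation invariant valuation. We have
\begin{equation}\label{J}
|J_{\psi,\Psi}(f)|\le C_R\|\psi\|_{L^1}\|\Psi\|
\end{equation}
for $f\in\C(R,H)$. If $\psi=0$ on $[0,\delta]$, the same bound holds for $f\in\C_\delta(R,H)$.

\subsection{Proof of Theorem \ref{density}(i)}

A limit of the stated kind is a translation invariant valuation, and it is level continuous by Lemma \ref{levels}(c).

Conversely, let $\mu$ be a continuous, translation invariant valuation, let $\delta$ be as in (A), and fix $R$ and $H$. By Section \ref{sufficiency}, the valuations \eqref{mu n} converge to $\mu$ uniformly on $\C_\delta(R,H)$. By Proposition \ref{integral 2}, each term of \eqref{mu n} is a uniform limit, on this set, of functionals $J_{\psi,\Psi_j}$, where $\psi=0$ on $[0,\delta]$ if $j\ge1$.

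The valuation $\Psi_0=V_0$ is itself a mixed volume. For $j\ge1$, Theorem \ref{Al}(i) and \eqref{J} allow us to replace $\Psi_j$ by a linear combination of mixed volumes, with an arbitrarily small error. So some finite sum of functionals \eqref{mixed} is within $1/i$ of $\mu$ on $\C_\delta(i,i)$. These sums form the required sequence. \hfill$\square$

\subsection{Proof of Theorem \ref{density}(ii)}

Let $\overline W$ be the closure of $W$ among all functionals on $\bigcup_{R,H}\C(R,H)$, for the stated topology. It is a $\GL(N)$-invariant linear space. Choose $\mu\in W$ and $a>0$ such that the curve of $\mu$ satisfies $\Phi_a\ne0$. Fix $\psi\in C_c((0,\infty))$. For $s>0$ and $0<\epsilon\le1$ put
$$
\theta_{s,\epsilon}(t)=\epsilon t+a\min\{1,(t-s)_+/\epsilon\},\qquad
\mu_\epsilon(f)=\int_0^\infty\psi(s)\,\mu(\theta_{s,\epsilon}\circ f)\,ds .
$$
Each $\theta_{s,\epsilon}$ is an increasing homeomorphism of $[0,\infty)$, and it maps $\C(R,H)$ into $\C(R,H+a)$ by composition.

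By Theorem \ref{continuity} and Lemmas \ref{levels}(b) and \ref{compact}, $\mu$ is bounded on $\C(R,H+a)$ and uniformly continuous there for the supremum norm. Also, $\|\theta_{s,\epsilon}-\theta_{s',\epsilon}\|_\infty\le a|s-s'|/\epsilon$. So the Riemann sums of the integral defining $\mu_\epsilon$ converge uniformly on $\C(R,H)$. They belong to $W$, and hence $\mu_\epsilon\in\overline W$.

Let $\epsilon_i\to0$, let $f_i\to f$ in level sets within $\C(R,H)$, and let $s$ be a regular level of $f$. The numbers $\theta_{s,\epsilon_i}^{-1}(t)$ tend to $s$ if $0<t<a$, and to $\infty$ if $t>a$. By Lemma \ref{levels}(a), $\theta_{s,\epsilon_i}\circ f_i\to aI_{L_s(f)}$ in level sets. Theorem \ref{continuity} and dominated convergence give
$$
\mu_{\epsilon_i}(f_i)\to J_{\psi,\Phi_a}(f).
$$
Since $J_{\psi,\Phi_a}$ is level continuous, Lemma \ref{compact} shows that $\mu_\epsilon\to J_{\psi,\Phi_a}$ uniformly on $\C(R,H)$ as $\epsilon\to0$. Thus $J_{\psi,\Phi_a}\in\overline W$.

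The subspace $\{\Psi\in\Val_k^\pm:J_{\psi,\Psi}\in\overline W\}$ is therefore non-zero. It is $\GL(N)$-invariant, and it is closed by \eqref{J}. By Theorem \ref{Al}(i), it equals $\Val_k^\pm$.

It remains to show that the $J_{\psi,\Psi}$ with $\Psi\in\Val_k^\pm$ span a dense subspace of $\V_k^\pm$. By Theorem \ref{McM}(ii) and interpolation, the projection $\Pi:\Val\to\Val_k^\pm$ is a finite sum $\Pi\Psi(K)=\sum_jc_j\Psi(\lambda_jK)$ with $\lambda_j\in\R\setminus\{0\}$. Consider the operator sending a valuation $\mu'$ to $f\mapsto\sum_jc_j\mu'(f(\cdot/\lambda_j))$. It is continuous, it fixes each element of $\V_k^\pm$ by Lemma \ref{simple}, and it maps $J_{\psi,\Psi}$ to $J_{\psi,\Pi\Psi}$. Applying it to the approximations of part (i) completes the proof. \hfill$\square$

\section{Invariance under a group of orthogonal maps}\label{sec9}

\subsection{Proof of Theorem \ref{groups}(i)}

Averaging over $G$ is a bounded projection of $\Val$ onto $\Val^G$. By Theorem \ref{Al}, $\Val^G$ is finite dimensional, and so it is spanned by averages of mixed volumes. These averages are increasing and include $V_0$, which gives the basis.

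Each functional in the statement has the required properties by Proposition \ref{integral 2}, and every continuous curve in $\Val^G$ satisfying (A) is the curve of such a functional. Such curves therefore satisfy (B), by Section \ref{necessity}. Conversely, the curve of a continuous, translation and $G$-invariant valuation lies in $\Val^G$, is continuous, and satisfies (A). Lemma \ref{simple} shows that the valuation is the corresponding functional. \hfill$\square$

\subsection{Proof of Theorem \ref{groups}(ii)}

Let $\mathcal O\subset\sfe$ be an orbit of $G$. It is compact and differs from $\sfe$. Put $p(u)=1+{\rm dist}(u,\mathcal O)$, using the geodesic distance. Let $\sigma(K,\cdot)$ be the surface area measure of $K$, and define
$$
\Phi_t(K)=\int_{\sfe}(t-p(u))_+\,d\sigma(K,u).
$$
This is a Lipschitz curve in $\Val^G$, and it vanishes for $t\le1$. For simple $g$,
\begin{equation}\label{example}
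\Phi[g]=\int_1^\infty\sigma\big(L_s(g),\{p<s\}\big)\,ds .
\end{equation}

Let $u_t$, $1\le t\le b$, be a unit speed shortest geodesic from $\mathcal O$ to a point outside $\mathcal O$. Then $p(u_t)=t$, and $u_t=\rho_tu_1$, where $\rho_t$ is the rotation through the angle $t-1$ in the plane of the geodesic. Set
$$
A=\{x\in B_1:(x,u_1)\le1/2\},\qquad A_t=e^{-2t}\rho_tA .
$$
On $\sfe$, the support function of $A$ is $1$-Lipschitz and at least $1/2$. So the logarithm of the support function of $\rho_tA$ is $2$-Lipschitz in $t$, and the bodies $A_t$ decrease as $t$ grows.

The measure $\sigma(A_t,\cdot)$ has two parts. One is an atom at $u_t$ of mass $\alpha e^{-2(N-1)t}$, where $\alpha>0$ is the area of the flat face of $A$. The other is $e^{-2(N-1)t}$ times spherical Lebesgue measure restricted to $\{u:(u,u_t)<1/2\}$. This second part depends continuously on $t$ in total variation.

Divide $[1,b]$ into $n$ equal parts by points $1=t_0<\dots<t_n=b$. Let $g_n$ and $h_n$ be the simple functions whose level sets are $A_1$ on $(0,1]$, are empty above $b$, and satisfy
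$$
L_s(g_n)=A_{t_j},\qquad L_s(h_n)=A_{t_{j-1}}\qquad\mbox{for }t_{j-1}<s\le t_j.
$$
The two sequences converge in level sets to the same function. For $t_{j-1}<s\le t_j$, the set $\{p<s\}$ contains $u_{t_{j-1}}$ and does not contain $u_{t_j}$. In \eqref{example}, the non-atomic contributions for $g_n$ and $h_n$ differ by a quantity that tends to $0$. Hence
$$
\lim_{n\to\infty}\big(\Phi[h_n]-\Phi[g_n]\big)=\alpha\int_1^be^{-2(N-1)s}\,ds>0 .
$$
By Lemma \ref{simple} and Theorem \ref{continuity}, $\Phi$ is not the curve of a continuous, translation invariant valuation. By Theorem \ref{main}, it violates (B). \hfill$\square$

\section{Monotone valuations}\label{sec10}

The functionals in Theorem \ref{monotone} are clearly increasing. Since $\|\Psi_t\|=\Psi_t(B_1)=1$, Proposition \ref{integral 1} gives their other properties. For the converse we need a compactness statement.

\begin{lemma}\label{M compact}
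The set $\mathcal M$ of increasing $\Psi\in\Val$ with $\Psi(B_1)=1$ is compact.
\end{lemma}

\begin{proof}
The set is closed, and its elements have norm $1$. Let $\Psi\in\mathcal M$, and let $K,L\subset B_1$ be convex bodies with $d(K,L)\le\epsilon\le1$. By Theorem \ref{McM}(i) and continuity, $s\mapsto\Psi(K+B_s)$ is a polynomial of degree at most $N$. It is bounded on $[0,1]$ by a constant depending only on $N$. Hence
$$
\Psi(L)-\Psi(K)\le\Psi(K+B_\epsilon)-\Psi(K)\le C\epsilon,
$$
with $C$ depending only on $N$. The Arzel\`a--Ascoli theorem now applies.
\end{proof}

\noindent{\em Proof of Theorem \ref{monotone}.}
Let $\mu$ be a continuous, translation invariant and increasing valuation with curve $\Phi$. Let $0\le a<b$, and let $L\subset K$ in $\K^N_\circ$. Then $aI_K\vee bI_L\le bI_K$, and Lemma \ref{simple} gives
$$
\Phi_a(K)+(\Phi_b-\Phi_a)(L)\le\Phi_b(K).
$$
So $\Phi_b-\Phi_a$ is increasing. In particular, $t\mapsto\Phi_t(B_1)$ is continuous and non-decreasing. Let $\nu$ be its Lebesgue--Stieltjes measure. It is non-atomic, and $\nu((a,b])=\|\Phi_b-\Phi_a\|$.

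For $t>0$, let $(a,b]$ be the dyadic interval of length $2^{-n}$ that contains $t$. Put
$$
\Psi_t^n=\frac{\Phi_b-\Phi_a}{\nu((a,b])}\in\mathcal M
$$
if the denominator is positive, and $\Psi^n_t=V_0$ otherwise. For fixed $K\subset B_1$, the functions $t\mapsto\Psi^n_t(K)$ form a bounded martingale with respect to $\nu$ on each interval $(j,j+1]$. They therefore converge $\nu$-almost everywhere. Applying this to a countable dense set of bodies in $B_1$ and using Lemma \ref{M compact}, we find that $\Psi_t^n$ converges in norm for $\nu$-almost every $t$.

Let $\Psi_t\in\mathcal M$ be the limit where it exists, and put $\Psi_t=V_0$ at all other $t\ge0$. This defines a Borel map. By (A), $\Psi_t=V_0$ for $t<\delta$. Dominated convergence gives
$$
\Phi_b(K)=\int_0^b\Psi_t(K)\,d\nu(t)
$$
for dyadic $b$, and continuity extends this to all $b\ge0$. So $\mu$ has the same curve as the valuation of Proposition \ref{integral 1}. By Lemma \ref{simple}, the two valuations are equal. \hfill$\square$

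\end{document}
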